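\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Conventions}

\newcommand{\E}{{\mathcal E}}
\newcommand{\tn}{\tilde{\nabla}}

\begin{document}

\title[A short proof of the duality for special families]{A short proof of the duality for $F$-manifolds with special families of connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract:} We give a short, self-contained proof of the theorem of David and Strachan that the duality of $F$-manifolds with eventual identities lifts to an involution on special families of connections. The obstruction to compatibility on the dual side is determined by its value on the unit field, and this value vanishes on every $F$-manifold.

\tableofcontents

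\section{Introduction}

The following structure, due to Hertling and Manin \cite{HM}, underlies every Frobenius manifold.

\begin{defn}
An $F$-manifold $(M,\circ,e)$ is a manifold whose tangent bundle is a bundle of commutative, associative algebras, with product $\circ$ and unit field $e$, such that all vector fields $X,Y$ satisfy
\begin{equation}\label{fman}
L_{X\circ Y}(\circ)=X\circ L_Y(\circ)+Y\circ L_X(\circ).
\end{equation}
\end{defn}

\noindent Each $\circ$-invertible vector field $\E$ is the unit of a second commutative, associative multiplication,
\begin{equation}\label{star}
X*Y:=X\circ Y\circ\E^{-1}.
\end{equation}
For the Euler field of a Frobenius manifold this is the product of Dubrovin's almost duality \cite{dubrovin}. Following Manin \cite{manin}, one calls $\E$ an eventual identity if $(M,*,\E)$ is again an $F$-manifold. David and Strachan characterized eventual identities in \cite{fduality}, and in \cite{DS} they extended the passage from $\circ$ to $*$ to connections. By their main result, a torsion-free connection $\tn$ compatible with $\circ$, taken modulo terms $V\circ X\circ Y$, determines a torsion-free connection compatible with $*$, modulo terms of the same type, and this correspondence is an involution. No flatness, semi-simplicity or homogeneity is assumed.

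The proof in \cite{DS} converts the compatibility of a general ansatz with $*$ into an equation for an endomorphism, and verifies this equation in the torsion-free case. A further lemma relates the covariant derivatives of $\E$ and $\E^{-1}$, and the involution is obtained by computing the double dual. Three results of \cite{fduality} enter: the characterization of eventual identities, their stability under inversion, and a formula for the brackets of their powers.

For flat connections and Euler fields, the later works of Arsie and Lorenzoni \cite{AL-refl} and of Konishi, Minabe and Shiraishi \cite{KMS} use the dual connection
\begin{equation}\label{dual}
\nabla_XY:=\tn_XY-\tn_{X*Y}\E .
\end{equation}
The argument closest to ours is in Sections 2.1 and 3.1 of \cite{KMS}. It establishes the compatibility of (\ref{dual}) with $*$, without using flatness, through a chain of three auxiliary identities which starts from the Euler equation $L_\E(\circ)=\circ$.

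We borrow formula (\ref{dual}) from these works. We also use the fact that $\nabla$ and $\tn$ induce the same exterior derivative on multiplication operators, which is the almost hydrodynamic equivalence of Arsie and Lorenzoni (see \cite{AL-ev} and Section 2.2 of \cite{AL-super}). What we add is that the auxiliary identities can be dispensed with. The obstruction to compatibility has the shape $X*b(Y)-Y*b(X)$, so it vanishes as soon as it vanishes for $X=\E$. There it equals $L_\E(*)$, which is zero because $\E$ is the unit of an $F$-manifold. The involution then follows from the symmetry of the ansatz of \cite{DS}. The resulting proof covers all eventual identities and uses only the definitions.

\subsection{Outline}

Section \ref{prelim} fixes the notation and records a few immediate consequences of the definitions.

In Section \ref{dual-sect} we determine the canonical family of connections on the dual $F$-manifold (see Theorem \ref{family}, which contains Theorem 8, Proposition 13 and Corollary 15 of \cite{DS}). The idea described above is carried out in Lemma \ref{key}.

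In Section \ref{duality-sect} we deduce the duality (see Theorem \ref{duality}, which is Theorem 18 of \cite{DS}).

\section{Preliminary material}\label{prelim}

\begin{conv}{\rm
Everything below is valid in both the smooth and the holomorphic category. The letters $X,Y,Z$ denote arbitrary local vector fields, and $V,W$ denote vector fields on $M$. Connections are connections on $TM$. Powers and inverses are taken with respect to $\circ$.}
\end{conv}

\subsection{Eventual identities}

Let $\E$ be an eventual identity on an $F$-manifold $(M,\circ,e)$. By (\ref{star}),
\begin{equation}\label{dict}
e*X=\E^{-1}\circ X,\qquad \E^{2}*X=\E\circ X,\qquad X*Y*\E^{2}=X\circ Y.
\end{equation}
Hence $\E^2$ is the $*$-inverse of $e$, and $e$ is an eventual identity on $(M,*,\E)$ whose dual multiplication is $\circ$. Moreover, (\ref{fman}) for $*$, with $X=Y=\E$, reads $L_\E(*)=2L_\E(*)$. Thus $L_\E(*)=0$, that is,
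\begin{equation}\label{unit}
[\E,Y*Z]=[\E,Y]*Z+Y*[\E,Z].
\end{equation}

\subsection{Compatible connections}

A connection $\tn$ is compatible with $\circ$ if the tensor
$$
\tn_X(\circ)(Y,Z):=\tn_X(Y\circ Z)-(\tn_XY)\circ Z-Y\circ\tn_XZ
$$
is totally symmetric. Symmetry in $Y,Z$ is automatic. If $\tn$ is torsion-free, symmetry in $X,Y$ reads
\begin{equation}\label{comp}
\tn_X(Y\circ Z)-\tn_Y(X\circ Z)-[X,Y]\circ Z=Y\circ\tn_XZ-X\circ\tn_YZ .
\end{equation}
Adding $V\circ X\circ Y$ to $\tn_XY$ changes neither the torsion nor either side of (\ref{comp}). So it preserves the class of torsion-free, compatible connections. The same holds for $*$, and the admissible terms are the same for both multiplications:
\begin{equation}\label{same}
V\circ X\circ Y=W*X*Y\quad\mbox{for}\quad W=\E^2\circ V.
\end{equation}

\section{Compatible connections on the dual $F$-manifold}\label{dual-sect}

Throughout this section $\E$ is an eventual identity on an $F$-manifold $(M,\circ,e)$ and $\tn$ is a torsion-free connection compatible with $\circ$. Following \cite{DS}, we consider the connections
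\begin{equation}\label{nabla-A}
\nabla^A_XY:=\E\circ\tn_X(\E^{-1}\circ Y)+A(Y)\circ X,
\end{equation}
where $A$ is a section of $\mathrm{End}(TM)$. Among them are the connections
\begin{equation}\label{nabla-W}
\nabla^W_XY:=\E\circ\tn_X(\E^{-1}\circ Y)-(\tn_{\E^{-1}\circ Y}\E)\circ X+W*X*Y .
\end{equation}
For $W=0$ one obtains the second structure connection of \cite{DS}.

\begin{thm}\label{family}
For a section $A$ of $\mathrm{End}(TM)$ the following are equivalent:

i) $\nabla^A$ is torsion-free;

ii) $\nabla^A$ is torsion-free and compatible with $*$;

iii) $A(Y)=\E\circ\tn_Y(\E^{-1})+V\circ Y$ for some vector field $V$;

iv) $\nabla^A=\nabla^W$ for some vector field $W$.
\end{thm}

The proof rests on two lemmas. The first, which is also a step of the proof in \cite{DS}, finds the torsion-free connections of the form (\ref{nabla-A}). The second shows that one of them is compatible with $*$.

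\begin{lem}\label{torsion}
Conditions i) and iii) are equivalent.
\end{lem}

\begin{proof}
Put $D(Y):=A(Y)-\E\circ\tn_Y(\E^{-1})$. Relation (\ref{comp}) with $Z=\E^{-1}$, multiplied by $\E$, gives
$$
\nabla^A_XY-\nabla^A_YX-[X,Y]=X\circ D(Y)-Y\circ D(X).
$$
This vanishes if $D(Y)=V\circ Y$. Conversely, if it vanishes, then taking $X=e$ gives $D(Y)=D(e)\circ Y$.
\end{proof}

\begin{lem}\label{key}
The connection $\nabla_XY=\tn_XY-\tn_{X*Y}\E$ is torsion-free and compatible with $*$. It equals $\nabla^{W_0}$, where $W_0:=\E\circ[e,\E]$.
\end{lem}

\begin{proof}
The tensor $\tn_{X*Y}\E$ is symmetric, so $\nabla$ is torsion-free. Also $\nabla\E=0$, because $X*\E=X$. Therefore $\nabla_\E Z=[\E,Z]$. Define
\begin{align*}
K(X,Y,Z)&:=\nabla_X(*)(Y,Z)-\nabla_Y(*)(X,Z),\\
B(X,Z)&:=\nabla_XZ-\E\circ\tn_X(\E^{-1}\circ Z).
\end{align*}
Compatibility means $K=0$. From $\nabla_\E=L_\E$ and $\nabla\E=0$ we get
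\begin{equation}\label{K-unit}
K(\E,Y,Z)=L_\E(*)(Y,Z)=0.
\end{equation}

Now $K$ is the left side minus the right side of (\ref{comp}), written for $\nabla$ and $*$. On the left side we may replace $\nabla$ by $\tn$, since the two terms $\tn_{X*Y*Z}\E$ cancel. What remains is the left side of (\ref{comp}) for $\tn$ and $\circ$, at $(X,Y,\E^{-1}\circ Z)$. Hence
\begin{align}
\nonumber K(X,Y,Z)&=Y\circ\tn_X(\E^{-1}\circ Z)-X\circ\tn_Y(\E^{-1}\circ Z)-Y*\nabla_XZ+X*\nabla_YZ\\
\label{K-shape}&=X*B(Y,Z)-Y*B(X,Z).
\end{align}
Taking $X=\E$ and using (\ref{K-unit}), we find
\begin{equation}\label{B}
B(Y,Z)=Y*B(\E,Z).
\end{equation}
Substituting (\ref{B}) into (\ref{K-shape}) gives $K=0$.

It remains to read off $B(\E,Z)$. Since $\tn$ is torsion-free, (\ref{dict}) and (\ref{unit}) give
\begin{align*}
B(\E,Z)&=[\E,Z]-\E\circ\big(\tn_{e*Z}\E+[\E,e]*Z+e*[\E,Z]\big)\\
&=-\E\circ\tn_{\E^{-1}\circ Z}\E+W_0*Z.
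\end{align*}
With this value, (\ref{B}) is the equality $\nabla_YZ=\nabla^{W_0}_YZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
By Lemma \ref{torsion} and (\ref{same}), the torsion-free connections of the form (\ref{nabla-A}) make up a single class modulo terms $W*X*Y$. By Lemma \ref{key} this class contains $\nabla^{W_0}$, which is compatible with $*$. So the class consists of the connections $\nabla^W$, and all of them are compatible with $*$.
\end{proof}

\section{Duality for special families of connections}\label{duality-sect}

\begin{defn}[\cite{DS}]
A special family on an $F$-manifold $(M,\circ,e)$ is the set of all connections $\tn_XY+V\circ X\circ Y$, where $\tn$ is a fixed torsion-free connection compatible with $\circ$ and $V$ runs over the vector fields on $M$.
\end{defn}

Special families are equivalence classes of torsion-free, compatible connections, so two of them with a common member coincide. We can now prove the main result of \cite{DS}.

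\begin{thm}\label{duality}
Let $\E$ be an eventual identity and $\tilde{\mathcal S}$ a special family on an $F$-manifold $(M,\circ,e)$. For $\tn\in\tilde{\mathcal S}$, let ${\mathcal S}={\mathcal D}_\E(\tilde{\mathcal S})$ be the set of all connections $\nabla^W$ given by (\ref{nabla-W}). Then $\mathcal S$ does not depend on $\tn$, it is a special family on $(M,*,\E)$, and
$$
(M,\circ,e,\E,\tilde{\mathcal S})\longmapsto(M,*,\E,e,{\mathcal S})
$$
is an involution of the set of $F$-manifolds equipped with an eventual identity and a special family.
\end{thm}

\begin{proof}
By Theorem \ref{family}, $\mathcal S$ is special on $(M,*,\E)$ and is the set of all torsion-free connections of the form (\ref{nabla-A}). Adding $V\circ X\circ Y$ to $\tn_XY$ has the same effect on (\ref{nabla-A}) as adding $V\circ Y$ to $A(Y)$. So this set does not depend on $\tn\in\tilde{\mathcal S}$.

We saw after (\ref{dict}) that $e$ is an eventual identity on $(M,*,\E)$, with $*$-inverse $\E^2$ and dual multiplication $\circ$. Take $\nabla^A\in\mathcal S$. In (\ref{nabla-A}), replace $Y$ by $\E\circ Y$ and multiply by $\E^{-1}$. By (\ref{dict}), the result is
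$$
\tn_XY=e*\nabla^A_X(\E^2*Y)-A(\E\circ Y)*X .
$$
Thus $\tn$ has the form (\ref{nabla-A}) for the data $(M,*,\E,e,\nabla^A)$. Being torsion-free, it lies in ${\mathcal D}_e({\mathcal S})$, by Theorem \ref{family} applied to these data. The special families ${\mathcal D}_e({\mathcal S})$ and $\tilde{\mathcal S}$ on $(M,\circ,e)$ share the member $\tn$, so they are equal.
\end{proof}

The proof is complete, and we close with two by-products.

\begin{rem}{\rm
i) The first equality in (\ref{K-unit}) and relation (\ref{K-shape}) hold for any invertible vector field $\E$. Together they give
$$
K(X,Y,Z)=X*L_\E(*)(Y,Z)-Y*L_\E(*)(X,Z).
$$
So (\ref{dual}) is compatible with $*$ exactly when $L_\E(*)=0$. The necessity of this condition comes from evaluating compatibility on the unit, as in Section 2.2 of \cite{KMS}. Our proof rests on its sufficiency.\\

ii) Adding $V\circ X\circ Y$ to $\tn_XY$ changes $\tn_ee$ by $V$, so a special family has at most one member for which the unit is parallel. By Lemma \ref{key}, the connection (\ref{dual}) is this member of $\mathcal S$. Theorem \ref{duality} then shows that (\ref{dual}) defines an involution on torsion-free, compatible connections with parallel unit. This recovers Proposition 22 of \cite{DS} for $U=0$ and, in the flat Euler case, the inversion formula $\tn_XY=\nabla_XY-\nabla_{X\circ Y}e$ of \cite{KMS}.}
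\end{rem}

\end{document}
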